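\documentclass[11pt]{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqn}{\mathbb{F}_{q^n}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{Classification results for clubs and translation KM-arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $i$-club is an $\fq$-linear set of rank $n$ in $\PG(1,q^n)$ with one point of weight $i\geq 2$ and all other points of weight one. Clubs have been classified for $i\geq n-2$. For $q=2$ we complete the classification, for every $n$ and every $i$. This determines all translation KM-arcs: one of type $2^i$ exists in $\PG(2,2^n)$ if and only if $n-i\leq 2$ or one of $n-i$ and $n-i+1$ divides $n$. For every $q$ we classify the $(n-3)$-clubs. When $q>2$ the list contains members of a new family of $k$-clubs in $\PG(1,q^{2k})$. Finally, when $n$ is prime and $q\geq 10n^{13/3}$, we prove that there is no $i$-club with $i\leq n-3$.
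\end{abstract}

\maketitle

\section{Introduction}

Many questions on blocking sets, arcs and rank metric codes can be translated into questions on the weights of the points of a linear set. If $U$ is an $\fq$-subspace of $\fqn^2$, the $\fq$-\emph{linear set} of rank $\dim_{\fq}U$ defined by $U$ is
\[ L_U=\{\langle u\rangle_{\fqn}\colon u\in U\setminus\{0\}\}\subseteq \PG(1,q^n), \]
and the \emph{weight} of a point $\langle u\rangle_{\fqn}$ is $\dim_{\fq}(U\cap\langle u\rangle_{\fqn})$. When all points of $L_U$ have weight one, $U$ and $L_U$ are called \emph{scattered} \cite{BL}. When exactly one point, the \emph{head}, has weight $i\geq 2$, then $L_U$ is an $i$-\emph{club}. In this paper clubs always have rank $n$, and $2\leq i\leq n-1$. Clubs go back to Fancsali and Sziklai \cite{FS}. De Boeck and Van de Voorde \cite{DV16} showed that for $q=2$ they correspond to the translation KM-arcs, a class of the arcs introduced by Korchm\'aros and Mazzocca \cite{KM}.

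The $(n-1)$-clubs were classified by Csajb\'ok, Marino and Polverino \cite{CsMP}, and the $(n-2)$-clubs by Napolitano, Polverino, Santonastaso and Zullo \cite{NPSZ}. For $i\leq n-3$, the known examples are obtained from a scattered subspace over a subfield \cite{DV16,GW}, and De Boeck and Van de Voorde \cite{DV22} proved that $\PG(1,q^5)$ has no $2$-club. The classification for $i<n-2$ and the existence of $2$-clubs for larger $n$ are left open in \cite{NPSZ}. Later work has dealt with clubs in higher dimension \cite{MSZ} and with linear sets having several points of large weight \cite{SZZ,QSWZZ}; the known clubs are surveyed in \cite[Section 2]{SZZ}. Writing $k=n-i$, they exist exactly when
\begin{equation}\label{eq:spectrum}
k\leq 2,\quad\text{or}\quad k\mid n,\quad\text{or}\quad k+1\mid n.
\end{equation}

\vspace{0.3cm}

In this paper we prove the following results.
\begin{itemize}
\item For $q=2$ and all $n$ and $i\leq n-3$, the $i$-clubs are, up to equivalence, those defined by the polynomials $\Tr_{2^n/2^k}(x^{2^s})$ and $\Tr_{2^n/2^{k+1}}(x^{2^s}+x)$ of Theorem \ref{th:binary}. This classifies the translation KM-arcs and settles both problems above for $q=2$.
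\item For every $q>2$ and $k\geq 3$ there are $k$-clubs in $\PG(1,q^{2k})$ which do not come from a subfield (Theorem \ref{th:new}). So the classification for $q=2$ does not extend to any other $q$.
\item For every $q$ and $n$ we classify the $(n-3)$-clubs (Theorem \ref{th:n-3}).
\item If $n$ is prime and $q\geq 10n^{13/3}$, there is no $i$-club with $i\leq n-3$. For $n/2<i\leq n-3$ it is enough that $q>4k$ (Theorem \ref{th:prime}).
\end{itemize}
In particular, \eqref{eq:spectrum} is necessary and sufficient for the existence of a club when $q=2$, when $k\leq 3$, and when $n$ is prime and $q$ is large. We do not prove its necessity for all $q$ and $n$.

\vspace{0.3cm}

The paper is organized as follows. Section \ref{sec:prel} fixes the notation and states the results that we quote. In Section \ref{sec:forms} we encode a club by two subspaces of $\fqn$ and a bilinear form, and we reduce the classification to clubs that do not come from a subfield. Section \ref{sec:binary} treats $q=2$: there the complement of a club is the support of a minimum weight word of a Reed--Muller code, and this forces a large group of symmetries. Section \ref{sec:n-3} contains the new family and the classification of $(n-3)$-clubs, and Section \ref{sec:prime} deals with prime $n$. Applications are given in Section \ref{sec:appl} and open problems in Section \ref{sec:concl}.

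\section{Preliminaries}\label{sec:prel}

Dimensions and spans are over $\fq$ unless another field is indicated. We write $\Tr=\Tr_{q^n/q}$, and $X^\perp$ is the orthogonal complement of a subspace $X\subseteq\fqn$ for the form $\Tr(xy)$. For subspaces $X,X'$ of $\fqn$ and $\lambda\in\fqn$, we denote by $XX'$ the span of the products $xx'$, and we put
\[ X/X=\{x/x'\colon x,x'\in X\setminus\{0\}\},\qquad X_\lambda=\{x\in X\colon \lambda x\in X\}. \]

\subsection{Linearized polynomials and linear sets}

Two subspaces of $\fqn^2$ are \emph{equivalent} if they lie in the same orbit of $\GL(2,q^n)$. We always place the head of a club at $P_\infty=\langle(1,0)\rangle_{\fqn}$. For $f(x)=\sum_{j=0}^{n-1}a_jx^{q^j}\in\fqn[x]$ let
\[ U_f=\{(x,f(x))\colon x\in\fqn\},\qquad L_f=L_{U_f}. \]
An $n$-dimensional subspace $U$ has this form exactly when $\langle(0,1)\rangle_{\fqn}\notin L_U$. Hence every club is equivalent to some $L_f$ with head $P_\infty$.

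The \emph{Dickson matrix} of $f$ is $A_f=(a_{l-j}^{q^j})_{j,l\in\Z_n}$. Its determinant is the determinant of the $\fq$-linear map $f$, and $A_{f\circ g}=A_fA_g$. Its transpose is the Dickson matrix of the adjoint $\hat f$ of $f$ for the trace form. We have $\mathrm{Im}\,\hat f=(\ker f)^\perp$, and $L_{\hat f}=L_f$ with the same weights.

\subsection{Known examples of clubs}

There are $(n-1)$-clubs and $(n-2)$-clubs for all $q$ and $n$; see \cite{DV16,NPSZ}. The other known clubs arise as follows.

\begin{construction}\label{con:lift}
Let $m\mid n$ and let $U_0$ be an $m$-dimensional subspace of $\F_{q^m}^2$. The \emph{lift} of $U_0$ is
\[ \{(x,t)\in\fqn\times\F_{q^m}\colon (\Tr_{q^n/q^m}(x),t)\in U_0\}. \]
For instance, the lift of $U_f$ is $U_{f\circ\Tr_{q^n/q^m}}$. If $U_0$ is scattered and $1<m<n$, its lift defines an $(n-m+1)$-club when $P_\infty\in L_{U_0}$ and an $(n-m)$-club otherwise. These are the clubs of \cite[Lemma 3.6]{DV16}, which for $q=2$ give the KM-arcs of G\'acs and Weiner \cite{GW}.
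\end{construction}

Since $U_{x^q}$ is scattered for every $m$, clubs exist whenever \eqref{eq:spectrum} holds. If two subspaces of $\F_{q^m}^2$ are equivalent under a map $(x,t)\mapsto(ax+bt,ct)$, then so are their lifts: replace $b$ by an element of $\fqn$ whose trace over $\F_{q^m}$ is $b$.

\subsection{Algebraic preliminaries}

We start with the linear analogues of the theorems of Kneser and Vosper.

\begin{theorem}[\cite{HLX}]\label{th:kneser}
Let $X,X'$ be nonzero subspaces of $\fqn$ and let $E$ be the subfield $\{a\in\fqn\colon aXX'\subseteq XX'\}$. Then
\[ \dim XX'\geq\dim EX+\dim EX'-\dim E. \]
In particular, if $n$ is prime, then $\dim XX'\geq\min\{n,\dim X+\dim X'-1\}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{BSZ}}]\label{th:vosper}
Let $n$ be prime and let $X,X'$ be subspaces of $\fqn$ of dimension at least two with $\dim XX'=\dim X+\dim X'-1\leq n-2$. Then there are $g,g',\theta\in\fqn$ such that $X=g\langle 1,\theta,\ldots,\theta^{\dim X-1}\rangle$ and $X'=g'\langle 1,\theta,\ldots,\theta^{\dim X'-1}\rangle$.
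\end{theorem}

For a square matrix $A$ and a set of indices $J$, let $A[J^c|J]$ be the submatrix with rows outside $J$ and columns in $J$. The matrix $A$ is \emph{irreducible} if $A[J^c|J]\neq 0$ for every nonempty proper $J$.

\begin{theorem}[Loewy \cite{Lo}]\label{th:loewy}
Let $A,A'$ be $n\times n$ matrices over a field, $n\geq 4$, with equal corresponding principal minors of all orders. Suppose that $A$ is irreducible and that, whenever $2\leq|J|\leq n-2$, one of $A[J^c|J]$ and $A[J|J^c]$ has rank at least two. Then $A'=\Delta^{-1}A\Delta$ or $A'=\Delta^{-1}A^{\mathsf T}\Delta$ for some invertible diagonal matrix $\Delta$.
\end{theorem}

The next two results are specific to $q=2$. The second is the classification of translation hyperovals.

\begin{theorem}[{\cite[Chapter 13]{MS}}]\label{th:RM}
If a polynomial function $\F_2^n\to\F_2$ of degree at most $k$ is nonzero at exactly $2^{n-k}$ points, then these points form an affine subspace.
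\end{theorem}

\begin{theorem}[Payne \cite{Pa}]\label{th:payne}
Every $m$-dimensional scattered $\F_2$-subspace of $\F_{2^m}^2$ is equivalent to $U_{x^{2^s}}$ for some $s$ with $\gcd(s,m)=1$.
\end{theorem}

Finally, we need an explicit Lang--Weil estimate.

\begin{theorem}[{\cite[Theorem 5.2]{CM}}]\label{th:CM}
An absolutely irreducible polynomial of degree $\delta$ in $\fq[Z_1,\ldots,Z_n]$ has at least $q^{n-1}-(\delta-1)(\delta-2)q^{n-3/2}-5\delta^{13/3}q^{n-2}$ zeros in $\fq^n$.
\end{theorem}

\section{Clubs and bilinear forms}\label{sec:forms}

Let $U$ be an $n$-dimensional subspace of $\fqn^2$ for which $P_\infty$ has weight $n-k$, with $k\geq 1$. Put
\[ S=\{s\colon (s,0)\in U\},\qquad W=S^\perp,\qquad T=\{t\colon (x,t)\in U\text{ for some }x\}. \]
Then $\dim T=\dim W=k$. The rule $B(t,w)=\Tr(xw)$, for $(x,t)\in U$, defines a bilinear form $B\colon T\times W\to\fq$, and
\[ U=\{(x,t)\in\fqn\times T\colon \Tr(xw)=B(t,w)\text{ for all }w\in W\}. \]
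Conversely, every triple $(T,W,B)$ with $\dim T=\dim W=k$ arises from a unique such $U$. We keep this notation throughout. If $U=U_f$, then $T=\mathrm{Im}\,f$ and $W=\mathrm{Im}\,\hat f$.

Using the maps $(x,t)\mapsto(ax+bt,ct)$, we may multiply $T$ and $W$ by arbitrary and independent nonzero scalars. Keeping $T$ and $W$ fixed, we may also multiply $B$ by an element of $\fq^*$ and add to it any form $\Tr(btw)$.

The weight of the point $\langle(y,1)\rangle_{\fqn}$ is the dimension of the left kernel of
\[ B_y(t,w)=B(t,w)-\Tr(ytw), \]
that is, the corank of $B_y$. We call $U$ \emph{admissible} if all these weights are at most one. An admissible subspace is scattered if $k\geq n-1$ and defines an $(n-k)$-club otherwise.

\begin{lemma}\label{lem:criterion}
The subspace $U$ is admissible if and only if, for every $\lambda\in\fqn\setminus\fq$, the form
\[ \beta_\lambda\colon T_\lambda\times W_\lambda\to\fq,\qquad \beta_\lambda(t,w)=B(\lambda t,w)-B(t,\lambda w), \]
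has trivial left and right kernels. In this case $\dim T_\lambda=\dim W_\lambda$ for all $\lambda$, and $T/T=W/W$.
\end{lemma}
\begin{proof}
Let $\lambda\notin\fq$ and $0\neq t\in T_\lambda$. Both $t$ and $\lambda t$ lie in the left kernel of $B_y$ exactly when the functional $x\mapsto\Tr(yx)$ sends $tw$ to $B(t,w)$ and $\lambda tw$ to $B(\lambda t,w)$ for every $w\in W$. Such a $y$ exists if and only if these two prescriptions agree on $tW\cap\lambda tW=\lambda tW_\lambda$, that is, if and only if $t$ is in the left kernel of $\beta_\lambda$. So $U$ is admissible if and only if every $\beta_\lambda$ has trivial left kernel. The left and right kernels of $B_y$ have the same dimension, so the same holds with ``right'' in place of ``left''.
\end{proof}

The \emph{degree} of an admissible subspace is the integer $m$ such that $\fq(T/T)=\fq(W/W)=\F_{q^m}$. Clearly $m\mid n$ and $m\geq k$. The degree of a club is invariant under $\Gamma\mathrm{L}(2,q^n)$. We say that a club is \emph{primitive} if its degree is $n$.

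\begin{proposition}\label{prop:reduction}
The lift of an admissible subspace is admissible, with the same $k$ and the same degree. If $L_U$ is an $(n-k)$-club of degree $m$, then $U$ is equivalent to the lift of an admissible subspace $U_0$ of $\F_{q^m}^2$. This subspace is scattered if $m\leq k+1$, and it defines a primitive $(m-k)$-club of $\PG(1,q^m)$ otherwise.
\end{proposition}
\begin{proof}
By transitivity of the trace, a subspace and its lift have the same triple $(T,W,B)$, and the condition in Lemma \ref{lem:criterion} depends only on the triple. If $L_U$ has degree $m$, rescale $T$ and $W$ so that both contain $1$. Then $T,W\subseteq\F_{q^m}$, and the triple defines the required $U_0$.
\end{proof}

The following consequence of Lemma \ref{lem:criterion} will be used several times.

\begin{lemma}\label{lem:omega}
Let $U$ be admissible with $W=T$, and consider the alternating form $\omega(t,t')=B(t,t')-B(t',t)$ on $T$. If $t,t'\in T$ are linearly independent and $\dim T_{t'/t}=1$, then $\omega(t,t')\neq 0$.
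\end{lemma}
\begin{proof}
For $\lambda=t'/t$ we have $T_\lambda=W_\lambda=\langle t\rangle$, so $0\neq\beta_\lambda(t,t)=\omega(t',t)$.
\end{proof}

\begin{remark}
For $k=2$ we recover the classification of \cite[Section 3]{NPSZ} in another form. By Lemma \ref{lem:criterion} we may take $T=W=\langle 1,\mu\rangle$. If $\mu\in\F_{q^2}$, the club is the lift of a scattered subspace of $\F_{q^2}^2$. Otherwise $U$ is admissible exactly when $B$ is not symmetric.
\end{remark}

\section{Classification of clubs for $q=2$}\label{sec:binary}

The use of Loewy's theorem to compare two subspaces defining the same linear set is due to Pepe \cite{Pe}. We first check its hypotheses for primitive clubs. This step holds for every $q$, and it follows the pattern of Hamidoune's method of atoms \cite{Ha}.

\begin{lemma}\label{lem:nocut}
Let $L_f$ be a primitive club with head $P_\infty$, and let $A=A_f$. Then $A$ is irreducible, and $A[J^c|J]$ has rank at least two whenever $2\leq|J|\leq n-2$.
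\end{lemma}
\begin{proof}
For $J\subseteq\Z_n$ let $\rho(J)$ be the rank of $A[J^c|J]$, and let $X_J\subseteq\fqn^n$ be the space of vectors supported on $J$. The function $\rho$ is invariant under translations. It is submodular, because $\rho(J)=\dim_{\fqn}(X_J+AX_J)-|J|$.

If $\rho(J)=0$, then $J-s=J$ whenever $a_s\neq 0$. For nonempty proper $J$ this makes $f$ linear over a field larger than $\fq$, which is impossible since $L_f$ has points of weight one. So $A$ is irreducible. By submodularity,
\begin{equation}\label{eq:cross}
\begin{gathered}
\text{if }\rho(J_1)=\rho(J_2)=1,\ J_1\cap J_2\neq\emptyset\text{ and }J_1\cup J_2\neq\Z_n,\\
\text{then }\rho(J_1\cap J_2)=\rho(J_1\cup J_2)=1.
\end{gathered}
\end{equation}

Call $J$ \emph{tight} if $\rho(J)=1$ and $2\leq|J|\leq n-2$, and suppose that a tight set exists. The club $L_{\hat f}$ is also primitive, and its tight sets are the complements of those of $L_f$. So we may assume that a smallest tight set $J$ has $|J|\leq n/2$. By \eqref{eq:cross}, two distinct translates of $J$ share at most one element.

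We claim that $J$ is a coset of a subgroup or $|J|=2$. If the stabilizer $H$ of $J$ in $\Z_n$ is nontrivial, then distinct translates of $J$ meet in a union of cosets of $H$. Hence they are disjoint, and $J$ is a coset of $H$. If $H$ is trivial, the differences of distinct elements of $J$ are all different, so $|J|(|J|-1)\leq n-1$. Suppose that $|J|\geq 3$, and translate $J$ so that it contains three distinct elements $0,a,b$. By \eqref{eq:cross}, the set $J_1=J\cup(J-a)$ has $\rho(J_1)=1$. The translate $J_2=J+b-a$ satisfies $J_1\cap J_2=\{b,b-a\}$ and $|J_1\cup J_2|=3|J|-3\leq n-1$. Thus $\{b,b-a\}$ is tight, against the minimality of $J$. This proves the claim.

Let $K=\{v\in X_J\colon Av\in X_J\}$, an $\fqn$-hyperplane of $X_J$. The map $\pi(v)=\sum_{j\in\Z_n}v_j^{q^{n-j}}$ satisfies $f(\pi(v))=\pi(Av)$. Hence $U_f$ contains
\[ U'=\{(\pi(v),\pi(Av))\colon v\in K\}. \]

\textbf{Case 1:} $J=d\Z_n$, where $d\mid n$ and $1<d<n$. Then $U'$ is an $\F_{q^d}$-subspace, so each of its nonzero vectors spans a point of weight at least two. Therefore $U'$ lies in the head and $\pi(K)\subseteq S$. For $w\in W$, $v\in K$ and $z\in\fqn$ we get
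\[ 0=\Tr(w\pi(zv))=\Tr\Big(z\sum_{j\in J}w^{q^j}v_j\Big). \]
So all the vectors $(w^{q^j})_{j\in J}$ annihilate the hyperplane $K$, and they are proportional. This gives $W/W\subseteq\F_{q^d}$, contradicting primitivity.

\textbf{Case 2:} $J=\{0,-s\}$. Put $d=\gcd(s,n)<n$. Here $K$ has dimension one over $\fqn$, so $U'=\{z\alpha+z^{q^s}\alpha'\colon z\in\fqn\}$ for some $\alpha,\alpha'\in\fqn^2$, not both zero. If they are independent over $\fqn$, then $U_f=U'$ and all points of $L_f$ have weight $d$, which is false. Otherwise $U'$ is an $\F_{q^d}$-subspace of dimension at least $n-d\geq 2$ over $\fq$, contained in a single point. This point is the head, so $S$ contains an $\F_{q^d}$-hyperplane of $\fqn$. Again $W/W\subseteq\F_{q^d}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:binary}
For $q=2$ there is no primitive $(n-k)$-club with $k\geq 3$.
\end{proposition}
\begin{proof}
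Let $L_U$ be such a club and let $i=n-k\geq 2$. With respect to fixed bases, $y\mapsto\det B_y$ is a polynomial function of degree at most $k$ on $\F_{2^n}\cong\F_2^n$. Its support is
\[ Y=\{y\colon\langle(y,1)\rangle_{\F_{2^n}}\notin L_U\}. \]
The club has $2^n-2^i$ points besides the head, so $|Y|=2^{n-k}$. By Theorem \ref{th:RM}, $Y$ is an affine subspace of dimension $i$. Let $\tau_y(x,t)=(x+yt,t)$. After applying one of these maps we may assume that $0\in Y$. Then $U=U_f$ for some $f$, and $\tau_y$ fixes the set $L_U$ for every $y\in Y$.

Fix $y\in Y$. Then $\tau_yU=U_g$ for some $g$ with $L_g=L_f$. The polynomial
\[ \det\big(A_f-\mathrm{diag}(Z,Z^2,\ldots,Z^{2^{n-1}})\big) \]
has degree $2^n-1$, takes values in $\F_2$ on $\F_{2^n}$, and vanishes at $z$ exactly when $\langle(1,z)\rangle_{\F_{2^n}}\in L_f$. So it coincides with the corresponding polynomial for $g$. Its coefficients are the principal minors of $A_f$. By Lemma \ref{lem:nocut} and Theorem \ref{th:loewy}, $A_g=\Delta^{-1}A_h\Delta$ with $h\in\{f,\hat f\}$ and $\Delta=\mathrm{diag}(\delta_j)$.

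Since $A_g$ and $A_h$ are both Dickson matrices, $\delta_{j+1}/\delta_j^2=\delta_{l+1}/\delta_l^2$ whenever the $(j,l)$ entry of $A_h$ is nonzero. By irreducibility this ratio is a constant. Multiplying $\Delta$ by that constant, we get $\delta_j=c^{2^j}$ for some $c\neq 0$. Hence $g(x)=c^{-1}h(cx)$, that is, $\tau_yU$ is a scalar multiple of $U_f$ or of $U_{\hat f}$.

The group $\{\tau_y\colon y\in Y\}$ acts on subspaces modulo scalars, and we have shown that the orbit of $U$ has at most two elements. Its stabilizer is thus given by a subspace $Y_1\subseteq Y$ of dimension at least $i-1$. Let $y\in Y_1$, say $\tau_yU=cU$. As $\tau_y^2$ is the identity, $c^2U=U$, and the existence of a point of weight one gives $c=1$. Therefore $(yt,0)\in U$ for all $t\in T$, which means that $y\in(TW)^\perp$. We conclude that
\[ \dim TW\leq n-(i-1)=k+1. \]

Apply Theorem \ref{th:kneser} to $T$ and $W$, and let $e=\dim E$. If $e=1$, then $2k-1\leq k+1$, contrary to $k\geq 3$. So $e\geq 2$. The dimensions of $ET$, $EW$ and $TW$ are multiples of $e$ lying in $\{k,k+1\}$, so they have a common value $\nu$. The inequality $\nu\geq 2\nu-e$ gives $\nu=e$, and hence $T/T\subseteq E$. By primitivity $n=e\leq k+1$, contrary to $i\geq 2$.
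\end{proof}

Together with the known cases $i\geq n-2$, the next result classifies all clubs over $\F_2$.

\begin{theorem}\label{th:binary}
Let $q=2$, $2\leq i\leq n-3$ and $k=n-i$. A linear set $L_U$ of rank $n$ is an $i$-club if and only if $U$ is equivalent to $U_f$, where either
\begin{enumerate}
\item $k\mid n$ and $f(x)=\Tr_{2^n/2^k}(x^{2^s})$ with $\gcd(s,k)=1$, or
\item $k+1\mid n$ and $f(x)=\Tr_{2^n/2^{k+1}}(x^{2^s}+x)$ with $\gcd(s,k+1)=1$.
\end{enumerate}
In particular, $\PG(1,2^n)$ has no $2$-club for $n\geq 5$.
\end{theorem}
\begin{proof}
The subspaces listed are instances of Construction \ref{con:lift}. Conversely, by Propositions \ref{prop:reduction} and \ref{prop:binary}, a club is equivalent to the lift of a scattered subspace $U_0$ of $\F_{2^m}^2$ with $m\in\{k,k+1\}$. By Theorem \ref{th:payne}, the pair $(U_0,P_\infty)$ is equivalent to a pair $(U_{x^{2^s}},P)$ with $\gcd(s,m)=1$.

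If $m=k$, then $P$ is one of the two points outside $L_{x^{2^s}}$, which are spanned by $(1,0)$ and $(0,1)$. Interchanging the coordinates replaces $s$ by $m-s$, so we may take $P=P_\infty$. This gives (1). If $m=k+1$, then $P\in L_{x^{2^s}}$. The maps $\mathrm{diag}(a,a^{2^s})$ fix $U_{x^{2^s}}$ and are transitive on its linear set, so we may take $P=\langle(1,1)\rangle_{\F_{2^m}}$. The pair is then equivalent to $(U_{x^{2^s}+x},P_\infty)$, which gives (2). Finally, neither $n-2$ nor $n-1$ divides $n$ when $n\geq 5$.
\end{proof}

\section{A new family and the classification of $(n-3)$-clubs}\label{sec:n-3}

We now show that Proposition \ref{prop:binary} fails for every $q>2$. The subspaces $\varphi(\F_{q^k})$ below are the Sidon spaces of Roth, Raviv and Tamo \cite{RRT}. Their Cartesian squares define linear sets with $q+1$ points of weight $k$ \cite{SZZ}. The additional term $\gamma x$ leaves only one such point.

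\begin{theorem}\label{th:new}
Let $k\geq 2$, $\gcd(s,k)=1$ and $\sigma=q^s$. Let $\xi\in\F_{q^{2k}}\setminus\F_{q^k}$ and $\gamma\in\F_{q^k}$ satisfy $\N_{q^{2k}/q}(\xi)\neq 1$ and $\Tr_{q^k/q}(\gamma)\neq 0$; such elements exist if and only if $q>2$. Put $\varphi(x)=x+\xi x^\sigma$ for $x\in\F_{q^k}$. Then
\[ U_{\xi,\gamma,s}=\{(\varphi(y)+\gamma x,\ \varphi(x))\colon x,y\in\F_{q^k}\} \]
defines a primitive $k$-club in $\PG(1,q^{2k})$.
\end{theorem}
\begin{proof}
For $q>2$ a generator of $\F_{q^{2k}}^*$ is a possible $\xi$, while for $q=2$ every nonzero element has norm one. Since $\varphi$ is injective, the subspace has dimension $2k$ and $P_\infty$ has weight $k$. Write $\xi^2=b\xi+c$ with $b,c\in\F_{q^k}$, so that $\N_{q^k/q}(-c)=\N_{q^{2k}/q}(\xi)\neq 1$.

Let $u,u'$ be the vectors with parameters $(x,y)$ and $(x',y')$. Suppose that $x\neq 0$ and $\det(u,u')=0$. With $z=yx'-y'x$, this equation reads
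\[ z+cz^\sigma+\xi\big(bz^\sigma+yx'^\sigma+y^\sigma x'-y'x^\sigma-y'^\sigma x+\gamma(xx'^\sigma-x'x^\sigma)\big)=0. \]
Thus $z=-cz^\sigma$, and taking norms gives $z=0$. So $y=\eta x$ and $y'=\eta x'$ for some $\eta\in\F_{q^k}$, and the coefficient of $\xi$ becomes
\[ (\eta-\eta^\sigma+\gamma)(xx'^\sigma-x'x^\sigma). \]
The first factor has nonzero trace, so the second vanishes. Hence $x'\in\fq x$ and $u'\in\fq u$. This shows that $U_{\xi,\gamma,s}$ defines a $k$-club.

Its degree divides $2k$ and is at least $k$. It is not $k$, because $\varphi(x)/\varphi(1)\notin\F_{q^k}$ for $x\notin\fq$.
\end{proof}

\begin{remark}
By Proposition \ref{prop:reduction}, lifting gives $(n-k)$-clubs of degree $2k$ whenever $2k\mid n$. The clubs of Construction \ref{con:lift} have degree at most $k+1$. So for $k\geq 3$ the new subspaces are not $\Gamma\mathrm{L}(2,q^n)$-equivalent to any of them.
\end{remark}

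For $k=3$ there are no further primitive clubs. To prove this, let $\K$ be the kernel of the multiplication map $T\otimes W\to\fqn$, and regard $B$ as a linear functional on $T\otimes W$.

\begin{lemma}\label{lem:k3}
Let $L_U$ be a primitive $(n-3)$-club. Then:
\begin{enumerate}
\item $\dim\K=4$, that is, $\dim TW=5$;
\item for every $2$-dimensional subspace $H$ of $T$, the space $\K\cap(H\otimes W)$ is spanned by an element $\kappa_H$ with $B(\kappa_H)=1$, and these $q^2+q+1$ elements span $\K$;
\item $W$ is not a scalar multiple of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $n\geq 5$. If $H=\langle t,\lambda t\rangle$, then
\[ \K\cap(H\otimes W)=\{\lambda t\otimes w-t\otimes\lambda w\colon w\in W_\lambda\}, \]
and $B$ takes the value $\beta_\lambda(t,w)$ on the element displayed. By Lemma \ref{lem:criterion}, this space contains some $\kappa_H$ with $B(\kappa_H)=1$. Since $\K$ contains no tensor of rank one, the $\kappa_H$ are distinct. There are more than $q^2$ of them, so they span a space of dimension at least four. In particular $\dim TW\leq 5$.

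We claim that $\dim T_\lambda\leq 1$ for all $\lambda\notin\fq$. Otherwise $T_\lambda$ and $\lambda T_\lambda$ meet nontrivially, and the same holds for $W$. After rescaling, $T$ and $W$ both contain $1,\lambda,\lambda^2$. There are two cases.
\begin{itemize}
\item If $\lambda\notin\F_{q^2}$, then $T=W=\langle 1,\lambda,\lambda^2\rangle$, and $\lambda$ has degree $n\geq 5$ over $\fq$.
\item If $\lambda\in\F_{q^2}$, then $T=\F_{q^2}+\fq\eta$ and $W=\F_{q^2}+\fq\eta'$, where $\eta$ has degree $n/2\geq 3$ over $\F_{q^2}$. As $TW$ contains $\langle 1,\eta,\eta'\rangle_{\F_{q^2}}$ and has dimension at most five, $\eta'=a\eta+b$ with $a,b\in\F_{q^2}$. So $W=aT$, and we may assume that $W=T$.
\end{itemize}
Regard the elements of $T$ as polynomials in $\lambda$ over $\fq$ of degree at most two, or as polynomials in $\eta$ over $\F_{q^2}$ of degree at most one, respectively. In both cases an equality between two products of two elements of $T$ is a polynomial identity. The alternating form $\omega$ of Lemma \ref{lem:omega} has a nonzero vector $t'$ in its radical, because $\dim T$ is odd. Choose $t\in T$ monic, of the largest possible degree, and coprime to $t'$. If $u\in T_{t'/t}$, then $t$ divides $t'u$, so $u\in\fq t$. Thus $\dim T_{t'/t}=1$ and $\omega(t,t')=0$, contradicting Lemma \ref{lem:omega}. The claim follows.

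By the claim and Lemma \ref{lem:criterion}, each $\K\cap(H\otimes W)$ has dimension one. It is the kernel of the natural map from $\K$ to the tensor product of $W$ with the quotient of $T$ by $H$, a space of dimension three. So $\dim\K\leq 4$, which proves (1) and (2). If $W=T$, the claim and Lemma \ref{lem:omega} would force $\omega$ to have trivial radical. This proves (3).
\end{proof}

\begin{proposition}\label{prop:k3}
Let $L_U$ be a primitive $(n-3)$-club. Then $n=6$, $q>2$, and $U$ is equivalent to some $U_{\xi,\gamma,1}$.
\end{proposition}
\begin{proof}
For a linear functional $p$ on $T$, with values in $\overline{\F}_q$, the contraction $p\otimes\mathrm{id}$ from $\K$ to $W$ is given by a $3\times 4$ matrix whose entries are linear in $p$. Let $\kappa(p)$ be the vector of its signed maximal minors, viewed as an element of $\K\otimes\overline{\F}_q$. If $p\neq 0$ is rational, then $\kappa(p)$ is a nonzero multiple of $\kappa_{\ker p}$. Each functional $B'$ on $\K$ gives a ternary cubic form $C_{B'}(p)=B'(\kappa(p))$. By Lemma \ref{lem:k3} the map $B'\mapsto C_{B'}$ is injective, and the plane cubic $C_B=0$ has no rational point.

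A smooth plane cubic over $\fq$ has a rational point. So does an absolutely irreducible singular one, and so does one containing a rational line. Hence $C_B=0$ is a triangle whose three sides are conjugate over $\F_{q^3}$ and not concurrent.

For $j\in\Z_n$ let $p_j(t)=t^{q^j}$. By primitivity, these points of the plane form a Frobenius orbit of length $n$. The image of $\K$ under $p_j\otimes\mathrm{id}$ is annihilated by the functional $w\mapsto w^{q^j}$, so $\kappa(p_j)=0$. Thus every $C_{B'}$ vanishes at every $p_j$. If $3\nmid n$, then $p_0$ lies on all three sides, which is impossible. So $3\mid n$, each side contains $n/3$ of the points $p_j$, and none of them is a vertex.

If $n\geq 9$, a cubic through all the $p_j$ and through one vertex contains a side, hence the other vertices, and hence the whole triangle. The cubics through the $p_j$ then form a space of dimension at most two, whereas the $C_{B'}$ form a space of dimension four. Therefore $n=6$, and the sides are the lines $p_0p_3$, $p_1p_4$ and $p_2p_5$.

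Now $TW$ is a hyperplane of $\F_{q^6}$, so after rescaling $W=T^\perp$. Then $T$ determines $\K$ and the triangle, and so it determines the restriction of $B$ to $\K$ up to a factor in $\fq^*$. The functionals vanishing on $\K$ are the forms $\Tr(btw)$. Hence $T$ determines $U$ up to equivalence.

It remains to find $T$. If a $2$-dimensional subspace $\ker p$ of $T$ were contained in some $t\F_{q^3}$, then $p_0$ and $p_3$ would be proportional on it, and $p$ would be a rational point of the line $p_0p_3$. So $T$ is scattered in the $2$-dimensional $\F_{q^3}$-space $\F_{q^6}$. All such subspaces are equivalent to $U_{x^q}$: each is the projection of $\fq^3$ from a point of $\PG(2,q^3)$ on no rational line, and $\GL(3,q)$ is transitive on these points. After rescaling,
\[ T=\{x+\xi x^q\colon x\in\F_{q^3}\},\qquad \xi^2=b\xi+c,\quad b,c\in\F_{q^3},\quad \xi\notin\F_{q^3}. \]
Modulo $\xi\F_{q^3}$, a product of two elements of $T$ has the form $z+cz^q$ with $z\in\F_{q^3}$. If $\N_{q^6/q}(\xi)=1$, the map $z\mapsto z+cz^q$ is singular, so $TT$ lies in a hyperplane. Then $W=T^\perp$ is a scalar multiple of $T$, contradicting Lemma \ref{lem:k3}. Hence $\N_{q^6/q}(\xi)\neq 1$ and $q>2$. The primitive club defined by $U_{\xi,\gamma,1}$ has the same $T$, so $U$ is equivalent to $U_{\xi,\gamma,1}$.
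\end{proof}

Propositions \ref{prop:reduction} and \ref{prop:k3}, with Theorem \ref{th:new}, give the classification.

\begin{theorem}\label{th:n-3}
Let $n\geq 5$ and let $q$ be any prime power. A linear set $L_U$ of rank $n$ is an $(n-3)$-club if and only if $U$ is equivalent to the lift of one of the following:
\begin{enumerate}
\item a $3$-dimensional scattered subspace $U_0$ of $\F_{q^3}^2$ with $P_\infty\notin L_{U_0}$, where $3\mid n$;
\item a $4$-dimensional scattered subspace $U_0$ of $\F_{q^4}^2$ with $P_\infty\in L_{U_0}$, where $4\mid n$;
\item a subspace $U_{\xi,\gamma,1}$ of $\F_{q^6}^2$, where $6\mid n$ and $q>2$.
\end{enumerate}
In particular, $(n-3)$-clubs exist if and only if $3\mid n$ or $4\mid n$.
\end{theorem}

The scattered subspaces in (2) are classified in \cite{CsZ}. For $n=5$ the theorem recovers the non-existence result of \cite{DV22}.

\section{Clubs over extensions of prime degree}\label{sec:prime}

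In this section $n\geq 5$ is prime. We will often use that, if $X$ is a nonzero proper subspace of $\fqn$ and $\theta X\subseteq X$, then $\theta\in\fq$.

\subsection{Heads of large weight}

Suppose that $L_U$ is an $(n-k)$-club with
\begin{equation}\label{eq:range}
3\leq k<n/2\qquad\text{and}\qquad q>4k.
\end{equation}
For $X\in\{T,W\}$ and $z=(t_1,t_2)\in T^2$, let $r(z)$ be the rank of the map
\[ X^2\to\fqn,\qquad (v,v')\mapsto t_2v-t_1v'. \]
If $t_1,t_2$ are dependent, then $r(z)\leq k$. Otherwise, with $\lambda=t_2/t_1$, the kernel is $\{(x,\lambda x)\colon x\in X_\lambda\}$ and $k<r(z)=2k-\dim X_\lambda<2k$. By Lemma \ref{lem:criterion}, $r(z)$ is the same for $X=T$ and $X=W$.

Our tool is a variant of an argument of Flanders \cite{Fl}.

\begin{lemma}\label{lem:deform}
Let $z(\eps)=(t_1(\eps),t_2(\eps))$ be a pair of polynomials of degree at most two with coefficients in $T$. Suppose that $z(0)=(u,\lambda u)$ with $u\neq 0$ and $\lambda\notin\fq$, and that $r(z(e))\leq r(z(0))$ for all $e\in\fq$. Let $X\in\{T,W\}$ and $x\in X_\lambda$. Then there are power series $v,v'\in X[[\eps]]$, with constant terms $x$ and $\lambda x$, such that $t_2v=t_1v'$. In particular, if $(a,b)$ is the coefficient of $\eps$ in $z(\eps)$, then $(b-\lambda a)x\in u(X+\lambda X)$.
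\end{lemma}
\begin{proof}
Let $\nu=r(z(0))$, and consider the matrix over $\fq[\eps]$ of the map above. Its minors of order $\nu+1$ have degree at most $4k<q$ and vanish on $\fq$, so they are zero. Some minor of order $\nu$ is a unit of $\fq[[\eps]]$. Hence every vector in the kernel at $\eps=0$ extends to a vector in the kernel over $\fq[[\eps]]$. The last assertion follows by comparing the coefficients of $\eps$.
\end{proof}

\begin{proposition}\label{prop:WT}
Under \eqref{eq:range}, $W$ is a scalar multiple of $T$.
\end{proposition}
\begin{proof}
Choose $z\in T^2$ with $r(z)$ maximal, and rescale $T$ so that $z=(1,\lambda)$. Put $N=T+\lambda T$, a proper subspace of $\fqn$. Lemma \ref{lem:deform} applies to all the lines $z+\eps(a,b)$ and gives $xN\subseteq N$ for $x\in T_\lambda$. So $T_\lambda=\fq$ and $\dim N=2k-1\leq n-2$. (For $q\geq n$ this step also follows from \cite{CsMPe}.) We rescale $W$ so that $W_\lambda=\fq$.

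Now apply the lemma with $X=W$ and $x=1$. For all $a,b\in T$ there are $a',a'',b',b''\in W$ such that
\[ (\lambda+\eps b)(1+\eps a'+\eps^2a'')\equiv(1+\eps a)(\lambda+\eps b'+\eps^2b'')\pmod{\eps^3}. \]
The coefficients of $\eps$ give $b-\lambda a=b'-\lambda a'$. Hence $N\subseteq W+\lambda W$, and equality holds by dimension. The coefficients of $\eps^2$ give
\[ (b-\lambda a)(a'-a)=ba'-ab'=b''-\lambda a''\in N. \]
Choose linear maps $\alpha\colon N\to T$ and $\alpha'\colon N\to W$ with $x+\lambda\alpha(x)\in T$ and $x+\lambda\alpha'(x)\in W$ for all $x\in N$. Their values are unique modulo $\fq$. With $y=\alpha'-\alpha$, we have shown that
\begin{equation}\label{eq:second}
x\,y(x)\in N\qquad\text{for all }x\in N.
\end{equation}
Since $T=\alpha(N)+\fq$ and $W=\alpha'(N)+\fq$, it suffices to prove that $y(N)\subseteq\fq$.

Suppose not. Put $N_1=y^{-1}(\fq)$ and $Y=y(N)+\fq$. Then $\dim Y\geq 2$, $N_1$ contains $1$ and $\lambda$, and $\dim N_1+\dim Y-1=\dim N$. Polarizing \eqref{eq:second} gives $N_1Y\subseteq N$. By Theorems \ref{th:kneser} and \ref{th:vosper},
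\[ N=N_1Y=g\langle 1,\theta,\ldots,\theta^{2k-2}\rangle \]
for some $g\neq 0$ and $\theta\notin\fq$.

Embed $\fqn$ in $\fqn^n$ by $x\mapsto(x^{q^j})_{j\in\Z_n}$, and let $\overline N$ be the $\fqn$-span of the image of $N$. As $\theta$ has $n$ distinct conjugates, $\overline N$ is a generalized Reed--Solomon code of dimension $2k-1$. Extend $y$ to an $\fqn$-linear map $\overline y\colon\overline N\to\fqn^n$. By \eqref{eq:second} and its polarization, the coordinatewise product $v*\overline y(v)$ lies in $\overline N$ for every $v\in\overline N$.

Take a set $I$ of $2k-1$ coordinates not containing $0$ and $1$. The code $\overline N$ has a basis $(v_l)_{l\in I}$ such that the zero set of $v_l$ is exactly $I\setminus\{l\}$. The word $v_l*\overline y(v_l)$ vanishes on this set, so it is a multiple of $v_l$. Therefore the coordinates $0$ and $1$ of $\overline y(v_l)$ agree for every $l$. By linearity $y(x)=y(x)^q$ for all $x\in N$, a contradiction.
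\end{proof}

\begin{proposition}\label{prop:large}
There is no $(n-k)$-club satisfying \eqref{eq:range}.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:WT} we may assume that $W=T$. Let $\omega$ be as in Lemma \ref{lem:omega}, and consider the quadratic form $Q(t_1,t_2)=\omega(t_1,t_2)$ on $T^2$. Among its zeros choose one for which $r$ is maximal. Since $k\geq 3$, some independent pair is a zero of $Q$, so the chosen pair is independent. After rescaling it is $(1,\lambda)$. By Lemma \ref{lem:omega} there is $\theta\in T_\lambda\setminus\fq$. Put
\[ N=T+\lambda T,\qquad \Pi=N\cap\theta^{-1}N\subsetneq N, \]
and define $\psi\colon T^2\to N$ by $\psi(a,b)=b-\lambda a$. For $u\in\langle 1,\theta\rangle$ let $z_u=(u,\lambda u)$, and let
\[ \ell_u(a,b)=\omega(a,\lambda u)+\omega(u,b) \]
be the polar functional of $Q$ at $z_u$. Note that $r(z_u)=r(z_1)$ for $u\neq 0$.

\textbf{Step 1:} if $u\neq 0$ and $Q(z_u)=0$, then $\ell_u$ factors through $\psi$ and induces a nonzero functional on $N$ with kernel $u\Pi$.

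Lemma \ref{lem:deform} applies to every curve $z_u+\eps z'+\eps^2z'''$ on which $Q$ vanishes. With $x=1$ and $x=\theta$ it gives $\psi(z')\in u\Pi$. If $\ell_u=0$, we may use all the lines $z_u+\eps(a,0)$ and $z_u+\eps(0,b)$, and we get $N\subseteq u\Pi$, which is impossible. So there is a vector $z''$, of the form $(a,0)$ or $(0,b)$, with $\ell_u(z'')=1$; it satisfies $Q(z'')=0$.

Let $z'\in\ker\ell_u$. Adding a multiple of $z_u$ to $z'$ changes neither $\psi(z')$ nor $Q(z')$, so we may assume that $z'$ is orthogonal to $z''$ for the polar form of $Q$. Then $Q$ vanishes on the curve
\begin{equation}\label{eq:conic}
z_u+\eps z'-\eps^2Q(z')z''.
\end{equation}
Hence $\psi(\ker\ell_u)\subseteq u\Pi$. The left side has codimension at most one in $N$, while $\dim\Pi<\dim N$. So equality holds, $u\Pi$ is a hyperplane of $N$, and $\ker\psi\subseteq\ker\ell_u$.

\textbf{Step 2:} $Q(z_u)=0$ for all $u\in\langle 1,\theta\rangle$.

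By Step 1, $z_u\in\ker\psi\subseteq\ker\ell_1$. Use the curve \eqref{eq:conic} through $z_1$ with $z'=z_u$, adding an element of $\fq$ to $u$ if necessary. Writing $z''=(a,b)$, this curve is $(1+\eps u)(1,\lambda)-\eps^2Q(z_u)(a,b)$. Lemma \ref{lem:deform}, with $x=\theta$, gives $v,v'\in T[[\eps]]$ such that
\[ (1+\eps u)(\lambda v-v')=\eps^2Q(z_u)(bv-av'). \]
So the coefficient of $\eps^2$ in $\lambda v-v'$ is $Q(z_u)\theta\psi(z'')$, and it lies in $N$. But $\ell_1(z'')=1$ implies that $\psi(z'')\notin\Pi$, that is, $\theta\psi(z'')\notin N$. Hence $Q(z_u)=0$.

\textbf{Step 3.} We now regard each $\ell_u$ as a functional on $N$. It depends linearly on $u$, and for $u\neq 0$ its kernel is $u\Pi$. Taking $u=1$, $\theta$ and $1+\theta$, we obtain
\[ \ell_1(\theta x)+\ell_\theta(x)=0\qquad\text{for all }x\in\Pi. \]
Let $\Pi_0=\Pi\cap\theta^{-1}\Pi$. If $x\in\Pi_0$, then $\ell_1(\theta x)=0$, so $\ell_\theta(x)=0$ and $x\in\theta\Pi$. Therefore $\Pi_0\subseteq\Pi\cap\theta\Pi=\theta\Pi_0$, and so $\theta\Pi_0=\Pi_0$. As $\Pi$ and $\theta\Pi$ are hyperplanes of $N$, we have $0<\dim N-2\leq\dim\Pi_0<n$. This forces $\theta\in\fq$, a contradiction.
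\end{proof}

\subsection{Heads of small weight}

In the remaining range we factor the determinant of a commutator.

\begin{proposition}\label{prop:small}
If $2\leq i<n/2$ and $q\geq 10n^{13/3}$, there is no $i$-club in $\PG(1,q^n)$.
\end{proposition}
\begin{proof}
Let $L_f$ be an $i$-club with head $P_\infty$, so that $S=\ker f$. Let $A=A_f$ and
\[ P(X_0,\ldots,X_{n-1})=\det\big(A_{jl}(X_l-X_j)\big)_{j,l\in\Z_n}. \]
This polynomial is homogeneous of degree $n$, has degree at most two in each variable, and is unchanged when the same constant is added to all variables.

Fix a basis $e_1,\ldots,e_n$ of $\fqn$ and introduce new variables by $X_j=\sum_he_h^{q^j}Z_h$. Let $\Phi$ be the automorphism of $\overline{\F}_q[Z_1,\ldots,Z_n]$ that raises the coefficients to the $q$-th power. Then $\Phi(X_j)=X_{j+1}$ and $\Phi(P)=P$. At the point of $\fq^n$ corresponding to $\lambda\in\fqn$, the value of $P$ is the determinant of the map $x\mapsto f(\lambda x)-\lambda f(x)$. Since $L_f$ is a club, it vanishes exactly when $\lambda\in (S/S)\cup\{0\}$. So $P$ has at most $q^{2i}/(q-1)\leq 2q^{n-2}$ rational zeros, and in particular $P\neq 0$.

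Let $R$ be an irreducible factor of $P$ over $\overline{\F}_q$, and let $m$ be the number of its non-proportional conjugates under $\Phi$. If $m=1$, then by Theorem \ref{th:CM} the number of rational zeros of $P$ is at least
\[ q^{n-2}\big(q-n^2\sqrt q-5n^{13/3}\big)\geq q^{n-1}/6>2q^{n-2}. \]
So $m\geq 2$. Let $I\subseteq\Z_n$ index the variables $X_j$ that occur in $R$. Then $I+m=I$. The factor $R$ is homogeneous, so it is linear if $|I|\leq 2$. The coefficients of a linear factor sum to zero, since otherwise $R+c$ would divide $P$ for every $c\in\overline{\F}_q$. Thus $|I|\geq 2$, and $|I|=2$ only if $R$ is proportional to some $X_j-X_l$.

If $n\nmid m$, then $I=\Z_n$. The bound on the degree in each variable forces $m=2$ and makes $P$ proportional to $R\,\Phi(R)$. This is impossible because $\deg P=n$ is odd. So $n\mid m$. The same bound gives $m|I|\leq 2n$, whence $m=n$ and $|I|=2$. Then $P$ is proportional to $\prod_j(X_j-X_{j+s})$ for some $s\neq 0$ in $\Z_n$, and it vanishes only for $\lambda\in\fq$. But $S/S\not\subseteq\fq$, because $i\geq 2$.
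\end{proof}

Since $n$ is odd, Propositions \ref{prop:large} and \ref{prop:small} cover all the values $2\leq i\leq n-3$.

\begin{theorem}\label{th:prime}
Let $n\geq 5$ be prime. If $n/2<i\leq n-3$ and $q>4(n-i)$, there is no $i$-club in $\PG(1,q^n)$. If $q\geq 10n^{13/3}$, the only clubs in $\PG(1,q^n)$ are the $(n-1)$-clubs and the $(n-2)$-clubs.
\end{theorem}

\section{KM-arcs and rank metric codes}\label{sec:appl}

A \emph{KM-arc of type} $2^i$ in $\PG(2,2^n)$ is a set of $2^n+2^i$ points met by every line in $0$, $2$ or $2^i$ points. It is a \emph{translation} KM-arc if, for some line $\ell$, the elations with axis $\ell$ that preserve it are transitive on its points outside $\ell$. Identify $\PG(1,2^n)$ with the line $\ell_\infty\colon X_2=0$, and for an $i$-club $L_U$ put
\[ \mathcal A(U)=\{\langle(x,t,1)\rangle_{\F_{2^n}}\colon(x,t)\in U\}\cup(\ell_\infty\setminus L_U). \]
By \cite[Theorems 2.1 and 2.2]{DV16}, $\mathcal A(U)$ is a translation KM-arc of type $2^i$, and every such arc is of this form up to a projectivity. The types $2^{n-1}$ and $2^{n-2}$ are classified in \cite{DV16,NPSZ}. Theorem \ref{th:binary} gives all the others, and so extends Payne's classification of translation hyperovals.

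\begin{corollary}
Let $2\leq i\leq n-1$. A translation KM-arc of type $2^i$ exists in $\PG(2,2^n)$ if and only if $k=n-i$ satisfies \eqref{eq:spectrum}. If $i\leq n-3$, it is projectively equivalent to $\mathcal A(U_f)$ with $f$ as in Theorem \ref{th:binary}; in particular it is a G\'acs--Weiner arc. There is no translation KM-arc of type $4$ for $n\geq 5$.
\end{corollary}

By \cite[Section 8]{NPSZ}, the $(n-k)$-clubs also correspond to the non-degenerate $[n,2,k]_{q^n/q}$ rank metric codes with $q^n-1$ words of weight $k$ and all other nonzero words of weight at least $n-1$. Theorems \ref{th:binary}, \ref{th:n-3} and \ref{th:prime} therefore classify these codes in the respective ranges, and Theorem \ref{th:new} provides new ones for $q>2$.

\begin{corollary}
Let $k\leq n-2$, and suppose that $q=2$, or $k\leq 3$, or $n$ is prime and $q\geq 10n^{13/3}$. Then a code as above exists if and only if \eqref{eq:spectrum} holds.
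\end{corollary}

\section{Conclusions and open problems}\label{sec:concl}

The classification of clubs of rank $n$ is now complete for $q=2$, for $i\geq n-3$, and for prime $n$ when $q$ is large. The following questions remain open.
\begin{itemize}
\item Is \eqref{eq:spectrum} necessary for all $q$ and $n$? By Proposition \ref{prop:reduction}, it would be enough to show that every primitive $(n-k)$-club with $k\geq 4$ has $n=2k$.
\item Can the lower bounds on $q$ in Theorem \ref{th:prime} be removed? Is there a $2$-club in $\PG(1,q^6)$ for some $q>2$?
\item For $k\geq 4$, does every primitive $k$-club of $\PG(1,q^{2k})$ arise from Theorem \ref{th:new}?
\end{itemize}

\end{document}
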